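\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\odd}{\operatorname{odd}}

\begin{document}
\title{Strictly optimal frequency hopping sequences\\ for all but boundedly many alphabet sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of frequency hopping sequences (FHSs) is strictly optimal if its partial Hamming correlation meets the lower bound for every window length. The known constructions give special lengths or special alphabet sizes. We fix an arbitrary number $M$ of sequences and an arbitrary maximum correlation $\lambda$, and prove that for every length $n$ a strictly optimal $(n,M,\lambda;l)$-FHS set exists for all admissible alphabet sizes $l$, with a number of exceptions bounded independently of $n$. When $n$ is large and divisible by $\lambda$, at most $\lambda-1$ alphabet sizes remain undecided. For the extremal size $l=(nM+1)/(\lambda M+1)$ and large $n$, we obtain a necessary and sufficient condition. The proofs rest on a partition theorem for difference families, which also yields cyclic Steiner $2$-designs of every block size and all large admissible orders.
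\end{abstract}

\begin{IEEEkeywords}
Frequency hopping sequences, partial Hamming correlation, resolvable difference families, hypergraph matchings, absorption.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{I}{n} a frequency hopping system, each user changes carrier according to a frequency hopping sequence (FHS), and interference occurs when two transmissions occupy the same frequency. Over a full period, the number of these hits is bounded below by the Lempel-Greenberger bound \cite{LG} for one sequence and by the Peng-Fan bounds \cite{PF} for a set. A receiver often correlates over only part of a period. One therefore wants \emph{strictly optimal} sequences, which meet the corresponding bound in windows of every length.

In 2004, Eun et al.\ \cite{EJHS} introduced strict optimality. Zhou et al.\ \cite{ZTNP} treated FHS sets in 2012, and Cai et al.\ \cite{CZYT} sharpened the bounds in 2014. In 2015, Bao and Ji \cite{BJ} characterized strictly optimal FHSs and FHS sets by partition-type cyclic difference packings. They constructed sequences of length $n$ and correlation $2$ over $\lfloor n/2\rfloor$ frequencies, and several families over smaller alphabets when the prime factors of $n$ lie in prescribed residue classes. Further constructions appear in \cite{CYZT,FCT,Bao,OXHM}. Costa, Feng and Wang \cite{CFW}, extending work of Buratti, Yan and Wang \cite{BYW}, reached the smallest possible alphabet for certain lengths $pq$. These results leave most pairs of a length and an alphabet size open, even for one sequence of correlation $2$.

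\begin{table}[!t]
\caption{Some known and new strictly optimal $(n,M,\lambda;l)$-FHS sets}\label{tab}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Length $n$ & Alphabet size $l$ & $\lambda$ & $M$ & Constraints & Source\\ \hline
$(q^s-1)/d$ & $q^{s-1}$ & $(q-1)/d$ & $d$ & $q$ a prime power, $d\mid q-1$, $\gcd(d,s)=1$ & \cite{ZTNP}\\ \hline
$ev$ & $v$ & $e$ & $\min_{p\mid v}(p-1)/e$ & $e\mid p-1$ for all primes $p\mid v$ & \cite{CZYT}\\ \hline
$p(p^s-1)$ & $p^s$ & $p$ & $p^{s-1}$ & $p$ prime, $s\ge2$ & \cite{BJ,CYZT}\\ \hline
$wp(p^s-1)$ & $wp^s$ & $p$ & $p^{s-1}$ & as above, prime factors of $w$ exceed $p^s$ & \cite{Bao}\\ \hline
$2v$, $2v+1$ & $v$ & $2$ & $1$ & & \cite{BJ}\\ \hline
$2v$, $8v$, $32v$ & $(n+1)/3$ & $2$ & $1$ & congruences on the primes dividing $v$ & \cite{BJ}\\ \hline
$4v$; $6v$ & $(n+2)/3$; $(n+3)/3$ & $2$ & $1$ & congruences on the primes dividing $v$ & \cite{BJ}\\ \hline
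$3v$ & $(n+1)/4$ & $3$ & $1$ & $4\mid p-1$ for all primes $p\mid v$ & \cite{BJ}\\ \hline
$pq$ & $(n+1)/(p+1)$ & $p$ & $1$ & arithmetic conditions on $p$ and $q$ & \cite{CFW}\\ \hline\hline
any & all admissible $l\ge l^*+C$ & any & any & $C=C(\lambda,M)$ & Theorem \ref{general}\\ \hline
$\lambda m$ & all admissible $l\ge\lfloor l^*\rfloor+\lambda$ & any & any & $n\ge n_0(\lambda,M)$ & Theorem \ref{divisible}\\ \hline
$\lambda m$ & $l^*=(nM+1)/(\lambda M+1)$ & any & any & $n\ge n_0(\lambda,M)$, necessary conditions only & Theorem \ref{extremal}\\ \hline
\end{tabular}
\end{table}

Here we prove a general existence result. Fix positive integers $\lambda$ and $M$, and put
\[
k=\lambda M+1,\qquad l^*=\frac{nM+1}{k}.
\]
The alphabet sizes for which the full-period bound equals $\lambda$ are called admissible. They run from $l^*$ to $nM/(k-M)$, so their number is linear in $n$. We show that, for all sufficiently large $n$, a strictly optimal set of $M$ sequences of length $n$ over an admissible number $l$ of frequencies exists
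\begin{enumerate}
\item whenever $l\ge l^*+C$, where $C$ depends only on $\lambda$ and $M$ (Theorem \ref{general});
\item whenever $\lambda\mid n$ and $l\ge\lfloor l^*\rfloor+\lambda$ (Theorem \ref{divisible});
\item for $l=l^*$, if and only if $\lambda\mid n$ and an explicit parity condition holds (Theorem \ref{extremal}).
\end{enumerate}
For large $n$, this settles the problem when $\lambda=1$, and also for a single sequence of even length when $\lambda=2$. Table \ref{tab} gives a comparison. The proofs are probabilistic, and we do not compute $C$ or the threshold for $n$. Thus the results do not cover short lengths, or the algebraic families in which $\lambda$ or $M$ grows with $n$.

Our method is absorption \cite{RRS}, which M\"uyesser and Pokrovskiy \cite{MP} developed for hypergraphs defined by groups. Hypergraph matchings were used in \cite{FHW,MFZ} to choose disjoint base blocks of a given cyclic design, and approximate group-invariant packings are studied in \cite{Chee}. We need to cover prescribed points and prescribed differences exactly. The main new device for this is the exchange in Lemma \ref{grid}.

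Section II recalls the lower bound. Section III translates the problem into the language of differences and derives the necessary conditions. Section IV proves the partition theorem. Sections V and VI apply it to lengths divisible by $\lambda$ and to arbitrary lengths. Section VII lists what remains open.

\section{Lower bounds on the partial Hamming correlation}

Write $\mathbf I_M=\{0,\dots,M-1\}$, and let $S=\{X_a:a\in\mathbf I_M\}$ be a set of sequences indexed by $\Z_n$ over an alphabet of size $l$. For $a,b\in\mathbf I_M$ and $\tau\in\Z_n$, with $\tau\ne0$ if $a=b$, define the \emph{hit set}
\[
T_{ab}(\tau)=\{t\in\Z_n:X_a(t)=X_b(t+\tau)\}.
\]
A \emph{window} of length $L$, $1\le L\le n$, is a set of $L$ consecutive residues. The maximum partial Hamming correlation $H(S;L)$ is the largest size of the intersection of a hit set with such a window. We call $S$ an $(n,M,\lambda;l)$-FHS set if $H(S;n)=\lambda$. For $M=1$ we speak of an $(n,\lambda;l)$-FHS.

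\begin{lemma}[\cite{CZYT}]
Let $I=\lfloor nM/l\rfloor$. For $1\le L\le n$,
\begin{equation}\label{bound}
H(S;L)\ge\left\lceil\frac Ln\left\lceil\frac{2InM-(I+1)Il}{(nM-1)M}\right\rceil\right\rceil .
\end{equation}
\end{lemma}

For $M=1$ the inner ceiling is the Lempel-Greenberger bound. In general it is one of the two Peng-Fan bounds, which coincide when $l\le nM$ \cite{CLLL}.

\begin{definition}
The set $S$ is \emph{strictly optimal} if equality holds in (\ref{bound}) for all $L$. An integer $l$ with $2\le l<nM$ is \emph{admissible} if the inner ceiling in (\ref{bound}) equals $\lambda$.
\end{definition}

As observed in \cite{BJ}, the inner ceiling is $\lceil I/M\rceil$. Indeed, if $nM=Il+r$, the fraction equals $\frac1M\bigl(I-\frac{I(l-r-1)}{nM-1}\bigr)$, and $0\le I(l-r-1)<nM-1$ when $l<nM$. Hence admissibility amounts to
\[
l^*\le l\le \frac{nM}{k-M}.
\]

Call $S$ \emph{good} if $H(S;L)\le\lceil L\lambda/n\rceil$ for all $L$. Replacing one occurrence of a repeated frequency by a new frequency creates no hit. This gives the following fact.

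\begin{lemma}\label{mono}
If a good set uses $l_1$ frequencies, then a strictly optimal $(n,M,\lambda;l)$-FHS set exists for every admissible $l\ge l_1$.
\end{lemma}

\section{Combinatorial characterizations}

\subsection{Hit sets and differences}

From now on $n>\lambda$, and
\[
E=\{\lfloor jn/\lambda\rfloor:0\le j<\lambda\}\subseteq\Z_n .
\]
This is a maximally even set in the sense of \cite{CD}. It is a subgroup when $\lambda\mid n$. The next lemma solves the spacing condition of \cite{BJ} for hit sets of size $\lambda$.

\begin{lemma}\label{even}
A $\lambda$-subset of $\Z_n$ meets every window of every length $L$ in at most $\lceil L\lambda/n\rceil$ elements if and only if it is a translate of $E$.
\end{lemma}
\begin{IEEEproof}
For an integer $c$, the condition $c\le\lfloor jn/\lambda\rfloor<c+L$ confines $j$ to a half-open interval of length $L\lambda/n$. This proves sufficiency. Conversely, lift the set to an increasing sequence $(t_j)_{j\in\Z}$ with $t_{j+\lambda}=t_j+n$, indexed so that $t_j-jn/\lambda$ is largest at $j=0$. Then $t_j-t_0\le jn/\lambda$. For $0<j<\lambda$, the window from $t_0$ to $t_j$ contains $j+1$ elements, so $(t_j-t_0+1)\lambda/n>j$. Thus $t_j-t_0=\lfloor jn/\lambda\rfloor$.
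\end{IEEEproof}

The elements of $\Omega=\Z_n\times\mathbf I_M$ are called \emph{points}, and $\Z_n\times\{a\}$ is \emph{layer} $a$. An FHS set assigns the frequency $X_a(t)$ to the point $(t,a)$. The group $\Z_n$ acts by $(t,a)+z=(t+z,a)$.

The \emph{difference} $[x,y]$ of distinct points is the orbit of the unordered pair $\{x,y\}$. We write $\langle a,b,d\rangle=[(0,a),(d,b)]$, so that $\langle a,b,d\rangle=\langle b,a,-d\rangle$. All differences except those of the form $\langle a,a,n/2\rangle$ are \emph{full}. For $B\subseteq\Omega$, let $\Delta(B)$ be the multiset of its $\binom{|B|}2$ differences. For a family $\mathcal B$, let $\Delta(\mathcal B)$ be the multiset union of the $\Delta(B)$.

\smallskip
{\bf Construction A}: Let $P\subseteq\Omega$ be such that the sets $P+e$, $e\in E$, are disjoint. Let $\mathcal B$ be a partition of $P$ such that $\Delta(\mathcal B)$ consists of distinct full differences. Assign one frequency to each set $B+e$, where $B\in\mathcal B$ and $e\in E$, and one to each remaining point.

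\smallskip
For $\lambda\mid n$, this is the development of base blocks along a subgroup used in \cite{BJ}.

\begin{lemma}\label{constr}
Construction A gives a good set with $\lambda|\mathcal B|+nM-\lambda|P|$ frequencies. Suppose further that $\lambda\mid n$, that the remaining points form $E\times\mathbf I_M$, and that $\Delta(\mathcal B)$ contains no $\langle a,b,d\rangle$ with $d\in E$. Then there is a good set with $\lambda|\mathcal B|+1$ frequencies.
\end{lemma}
\begin{IEEEproof}
For given $a,b,\tau$, there is at most one $t$ such that $(t,a)$ and $(t+\tau,b)$ lie in a common member of $\mathcal B$. So $T_{ab}(\tau)$ is empty or equals $t+E$, and Lemma \ref{even} applies. For the second assertion, give all of $E\times\mathbf I_M$ one frequency. Only the hit sets with $\tau\in E$ change, and they change from $\emptyset$ to $E$.
\end{IEEEproof}

\subsection{Necessary conditions for the extremal alphabet size}

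\begin{lemma}\label{necessary}
If a good set over $l^*$ frequencies exists, then $n=\lambda m$ for an integer $m$, and
\begin{equation}\label{parity}
n\text{ is odd},\qquad\text{or}\qquad \lambda\text{ is even and }4\mid\lambda M\lfloor m/2\rfloor .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Call the set of points with a given frequency a \emph{fiber}. There are $M(nM-1)$ hit sets, each of size at most $\lambda$. Summing over fibers $B$, we get
\[
\sum_B|B|(|B|-1)\le(k-1)(nM-1),\qquad \sum_B|B|=kl^*-1 .
\]
By convexity, the first sum is minimized exactly when one fiber $B_0$ has size $k-1$ and the others have size $k$. Its value is then $(k-1)(nM-1)$. So the fibers have these sizes and every hit set has size $\lambda$. By Lemma \ref{even}, every hit set is a translate of $E$.

We first show that $\lambda\mid n$. Put $g=\gcd(n,\lambda)$ and $\lambda'=\lambda/g$, and suppose that $\lambda'\ge2$. Choose $u$ with $\lambda u\equiv-g\pmod n$. We have
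\[
E=\{t\in\Z_n:\lambda t\equiv-gi\!\!\pmod n\ \text{ for some }0\le i<\lambda'\}.
\]
For distinct points $x,y$ of a fiber, let $J(x,y)$ be the maximal interval of integers containing $0$ such that $x+ju$ and $y+ju$ share a fiber for all $j\in J(x,y)$. Since $n/g>\lambda'$, the description of $E$ shows that $|J(x,y)|=\lambda'$.

For three points of a fiber, each of the three intervals contains the intersection of the other two. Order them by their left ends. The last contains the left end of the middle one, and the first contains its right end. As the lengths are equal, the three intervals coincide. So all pairs in a fiber $B$ have the same interval $J(B)$.

Now $|B_0|\ge2$, and $J(B_0)$ contains some $j\in\{1,-1\}$. Then $B_0+ju$ lies in a fiber $B'$, and $J(B')=J(B_0)-j$ contains $-j$. Hence $B'-ju$ lies in a fiber, which must be $B_0$. So $|B'|=k-1$ and $B'=B_0$. This contradicts $J(B')\ne J(B_0)$.

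Thus $n=\lambda m$, all hit sets are cosets of the subgroup $E$, and $E$ permutes the fibers. Let $n$ be even. The coset $T_{aa}(n/2)$ is invariant under adding $n/2$, so $n/2\in E$. Hence $\lambda$ is even and $k$ is odd.

The fiber $B_0$ is a union of $M$ orbits of $E$. No two of them lie in one layer, since $|T_{aa}(m)|=\lambda$. After shifting the sequences, we may assume that $B_0=E\times\mathbf I_M$. As $\gcd(k,\lambda)=1$, the group $E$ acts freely on the other fibers. Representatives of their orbits therefore contain each difference $\langle a,b,d\rangle$ with $d\notin E$ exactly once, and contain no other difference. The number of these differences with $d$ odd is $M^2\lambda\lfloor m/2\rfloor/2$. A $k$-set with $o$ odd first coordinates contributes $o(k-o)$ of them, which is even. This gives (\ref{parity}).
\end{IEEEproof}

Remark: For $\lambda=2$ and $M=1$, condition (\ref{parity}) is the known obstruction to $1$-rotational Steiner triple systems \cite{PR}.

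\section{A combinatorial construction of difference partitions}

Let $P\subseteq\Omega$ and let $D$ be a set of full differences. Put
\[
P_a=\{t:(t,a)\in P\},\qquad D_{ab}=\{d:\langle a,b,d\rangle\in D\},\qquad
\sigma_a=\sum_{b}|D_{ab}|-(k-1)|P_a| .
\]
Then $\sum_a\sigma_a=2|D|-(k-1)|P|$. If $n$ is even, the \emph{parity} of $(t,a)$ is that of $t$, and the parity of $\langle a,b,d\rangle$ is that of $d$. If $n$ is odd, all points and differences count as even. We write $\odd(\cdot)$ for the number of odd members of a set.

\begin{definition}
The pair $(P,D)$ is \emph{$\epsilon$-typical} if
\begin{enumerate}
\item[(T1)] $|D_{ab}|\ge(1-\epsilon)n$ for all $a,b$;
\item[(T2)] for every $Q\subseteq\Omega$ with $1\le|Q|\le3$ whose differences lie in $D$, the number of $z\in\Z_n$ with $Q+z\subseteq P$ is within $\epsilon n$ of $\lambda^{-|Q|}n$.
\end{enumerate}
It is \emph{divisible} if $k$ divides $|P|$, all $\sigma_a$ are zero, and $\odd(D)\equiv(k-1)\odd(P)\pmod2$.
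\end{definition}

\begin{theorem}\label{partition}
There is $\epsilon_0=\epsilon_0(\lambda,M)>0$ such that the following holds for all large $n$. If $(P,D)$ is $\epsilon_0$-typical and divisible, then $P$ has a partition $\mathcal B$ into $k$-sets with $\Delta(\mathcal B)=D$.
\end{theorem}

In the lemmas below, $(P,D)$ is $\epsilon$-typical, $\epsilon$ is a sufficiently small constant, and $n$ is sufficiently large in terms of $\epsilon$. Implied constants depend only on $\lambda$ and $M$. A set is \emph{small} if it has at most $c_0n$ elements, where $c_0=c_0(\lambda,M)>0$ may decrease from one lemma to the next.

\subsection{An auxiliary hypergraph}

A \emph{block} is a $k$-set $B\subseteq P$ whose differences are distinct members of $D$. Consider the hypergraph on $V=P\cup D$ with an edge $B\cup\Delta(B)$ for each block $B$. Its edges have size $\kappa=k+\binom k2$. A set of vertices is \emph{matchable} if it is a disjoint union of edges. We have to prove that $V$ is matchable.

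Divide $V$ into \emph{parts}, grouping points by their layer and differences by their unordered pair of layers. Divide each part into \emph{classes} by parity. The \emph{index vector} $\ii(U)$ records the number of elements of $U\subseteq V$ in each class. A \emph{type} $\mathbf s$ is a sequence of $k$ point classes. It determines the index vector $\ii(\mathbf s)$ of any edge whose points lie in these classes. Let $\mathcal L$ be the lattice generated by the vectors $\ii(\mathbf s)$. This use of lattices follows \cite{Han}.

\begin{lemma}\label{greedy}
Let $Z\subseteq V$.
\begin{enumerate}
\item Given $O(1)$ distinct points $y_i\in\Omega$, all but $O(|Z|+\epsilon n)$ points $w\in\Omega$ differ from every $y_i$ and make the $[w,y_i]$ distinct members of $D\setminus Z$. This needs only (T1).
\item Every class has $\Theta(n)$ elements.
\item If $Z$ is small, there is an edge of any given type disjoint from $Z$, and every vertex lies in an edge having no other vertex in $Z$.
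\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) The difference $[w,y_i]$ takes each value at most twice. For $i\ne j$, the equality $[w,y_i]=[w,y_j]$ forces the three points into one layer, with $2w=y_i+y_j$ in first coordinates. This has at most two solutions.

2) This is immediate from (T1) and (T2), except for point classes when $n$ is even. If $P_a$ has $n'$ even and $n''$ odd elements, then $2n'n''=\sum_{d\text{ odd}}|P_a\cap(P_a+d)|=\Theta(n^2)$ by (T1) and (T2).

3) Choose the points one at a time, using 1) and 2). If the given vertex is a difference, start with a pair in $P\setminus Z$ having that difference. By (T2) there are $\Theta(n)$ such pairs in $P$, and each point lies in at most two.
\end{IEEEproof}

\begin{lemma}\label{lattice}
If $(P,D)$ is divisible, then $\ii(V)\in\mathcal L$.
\end{lemma}
\begin{IEEEproof}
We work modulo $\mathcal L$. For point classes $s,s'$, let $f(s)$ be the index vector of a point in $s$. Let $g(s,s')$ be that of a difference between points in $s$ and $s'$. Every type gives a relation $\sum_if(s_i)+\sum_{i<j}g(s_i,s_j)=0$. Fix an even class $o$ and put $h(s)=g(s,o)-g(o,o)$. The types $(o,\dots,o)$, $(s,o,\dots,o)$ and $(s,s',o,\dots,o)$ give
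\[
kf(o)+\tbinom k2g(o,o)=0,\qquad f(s)=f(o)-(k-1)h(s),\qquad g(s,s')=g(o,o)+h(s)+h(s').
\]
For even $n$, let $\bar s$ be the other class in the layer of $s$, and put $\theta=h(\bar o)$. From $g(\bar s,\bar o)=g(s,o)$ we get $2\theta=0$ and $h(\bar s)=h(s)+\theta$. For odd $n$ put $\theta=0$. If $h_a$ is the value of $h$ on the even class of layer $a$, then
\[
\ii(V)=|P|f(o)+|D|g(o,o)+\sum_a\sigma_ah_a+\bigl(\odd(D)-(k-1)\odd(P)\bigr)\theta .
\]
This vanishes by divisibility, since $|P|/k$ is an integer and $|D|=\binom k2|P|/k$.
\end{IEEEproof}

\subsection{Exchanging two vertices}

A \emph{switch} for distinct vertices $u,v$ is a set $W\subseteq V\setminus\{u,v\}$ such that both $W\cup\{u\}$ and $W\cup\{v\}$ are matchable. This is the notion of reachability in \cite{LM}.

\begin{lemma}\label{grid}
Let $u=\langle a,b,d\rangle$, $u'=\langle a,b,d+2s\rangle$ and $c=\langle b,b,s\rangle$ be distinct members of $D$, and let $2s\in D_{bb}$. For every small $Z$, there is a switch $W$ for $u,u'$ with $|W|=O(1)$ and $W\cap Z\subseteq\{c\}$.
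\end{lemma}
\begin{IEEEproof}
Put $y=(0,b)$, $y'=(2s,b)$, $x=(-d,a)$ and $x'=(s,b)$. These points are distinct, and
\[
[x,y]=u,\qquad[x,y']=u',\qquad[x',y]=[x',y']=c .
\]
Choose $z_1,\dots,z_k\in\Z_n$ in turn so that $z_i-z_j\in D_{bb}$ for $i\ne j$ and the sets
\[
\{x,y,y'\}+z_1,\qquad\{x',y,y'\}+z_2,\qquad\{y,y'\}+z_i\quad(3\le i\le k)
\]
are disjoint subsets of $P\setminus Z$. At each step (T2) offers $\Theta(n)$ choices, of which $O(|Z|+\epsilon n)$ are excluded.

Next we fill the off-diagonal cells of a $k\times k$ array. Cell $(1,2)$ is read as $x$ in its row and as $x'$ in its column. In each other cell $(i,j)$, in turn, place a point $w$ of layer $b$, different from $x,x',y,y'$ and the earlier entries, such that
\begin{itemize}
\item $w+z_i$ and $w+z_j$ are points of $P\setminus Z$ not used before;
\item the differences of $w$ with $y$, with $y'$, and with the earlier entries of row $i$ and column $j$ are distinct members of $D\setminus(Z\cup\{u,u',c\})$ not used before.
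\end{itemize}
Since $z_i-z_j\in D_{bb}$, there are $\Theta(n)$ points $w$ in layer $b$ with $w+z_i,w+z_j\in P$. By Lemma \ref{greedy}, one of them is suitable.

Let $R_i$ and $C_i$ be the sets of $k-1$ entries in row $i$ and column $i$. Consider the two families
\[
\bigl\{(R_i\cup\{y\})+z_i,\ (C_i\cup\{y'\})+z_i:1\le i\le k\bigr\},\qquad
\bigl\{(R_i\cup\{y'\})+z_i,\ (C_i\cup\{y\})+z_i:1\le i\le k\bigr\}.
\]
Each consists of $2k$ blocks with disjoint edges. They cover the same points, and the same differences inside the sets $R_i$ and $C_i$. An entry $w$ outside cell $(1,2)$ lies in one row and one column, so both families cover $[w,y]$ and $[w,y']$. Cell $(1,2)$ contributes $u,c$ to the first family and $u',c$ to the second. The vertices covered by both families form the required switch.
\end{IEEEproof}

\begin{lemma}\label{switch}
Let $Z$ be small. Any two vertices of the same class have a switch of size $O(1)$ disjoint from $Z$.
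\end{lemma}
\begin{IEEEproof}
Case 1: the vertices are differences. Write them as $u=\langle a,b,d\rangle$ and $v=\langle a,b,d+2r\rangle$, where $r\ne0$. Choose $s$ so that $2s,2(r-s)\in D_{bb}$ and
\[
u'=\langle a,b,d+2s\rangle,\qquad c_1=\langle b,b,s\rangle,\qquad c_2=\langle b,b,r-s\rangle
\]
are distinct members of $D\setminus(Z\cup\{u,v\})$. A coincidence among the three prescribes $s$, $2s$ or $3s$, so only $O(|Z|+\epsilon n)$ values of $s$ fail. Lemma \ref{grid} gives a switch $W_1$ for $u,u'$ avoiding $Z\cup\{v,c_2\}$, and then a switch $W_2$ for $u',v$ avoiding $Z\cup W_1\cup\{u\}$. The set $W_1\cup\{u'\}\cup W_2$ is a switch for $u,v$.

Case 2: the vertices are points $p,p'$. By Lemma \ref{greedy}, choose a $(k-1)$-set $Q\subseteq P\setminus(Z\cup\{p,p'\})$ such that the members of $\Delta(Q)$ and all $[q,p],[q,p']$ with $q\in Q$ are distinct members of $D\setminus Z$. The differences $[q,p]$ and $[q,p']$ lie in one class. Take a switch $W_q$ for them, avoiding $Z$ and everything chosen so far. Put
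\[
W=Q\cup\Delta(Q)\cup\bigcup_{q\in Q}\bigl(W_q\cup\{[q,p],[q,p']\}\bigr).
\]
Then $W\cup\{p\}$ is the disjoint union of the edge of $Q\cup\{p\}$ and the matchable sets $W_q\cup\{[q,p']\}$. The same argument applies to $p'$.
\end{IEEEproof}

\begin{corollary}\label{virtual}
Let $Z$ be small, and let $U\subseteq V$ satisfy $\ii(U)=\ii(\mathbf s)$ for a type $\mathbf s$. There is a set $A(U)$ of size $O(1)$, disjoint from $Z\cup U$, such that $A(U)$ and $A(U)\cup U$ are both matchable.
\end{corollary}
\begin{IEEEproof}
Take an edge $e$ of type $\mathbf s$ avoiding $Z\cup U$, and pair its vertices with those of $U$ within classes. Choose disjoint switches for the pairs, avoiding $Z\cup U\cup e$, and let $A(U)$ be their union with $e$. To match $A(U)$, join each switch to its vertex of $e$. To match $A(U)\cup U$, join each switch to its vertex of $U$ and use $e$ as an edge.
\end{IEEEproof}

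\subsection{An absorbing set}

We assemble the sets $A(U)$ along Montgomery's template, in the manner of \cite{NP}.

\begin{lemma}[\cite{Mont}]\label{template}
For every large $h$, there is a bipartite graph of maximum degree at most $100$ with sides $N_0$ and $N_1\sqcup N_2$, where $|N_0|=3h$ and $|N_1|=|N_2|=2h$, that has a perfect matching between $N_0$ and $N_1\cup N'$ for every $h$-set $N'\subseteq N_2$.
\end{lemma}

\begin{lemma}\label{absorb}
There are $\eta>0$, independent of $n$, $P$ and $D$, and a set $A\subseteq V$ with $|A|\le\epsilon n$, such that $A\cup Y$ is matchable whenever $Y\subseteq V\setminus A$, $|Y|\le\eta n$ and $\ii(Y)\in\mathcal L$.
\end{lemma}
\begin{IEEEproof}
Choose positive constants $p,\gamma,\beta,\eta$ in this order, each sufficiently small in terms of $\epsilon$ and its predecessors. By repeated use of Lemma \ref{greedy}, each vertex $v$ lies in $\Theta(n)$ edges that pairwise meet only in $v$, and there are $\Theta(n)$ disjoint edges of each type. Select each vertex independently with probability $p$. By the Chernoff bound, some outcome $F$ has the following properties.
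\begin{itemize}
\item Its intersection $F_c$ with each class $c$ has size $\Theta(pn)$.
\item Each $v\in V$ lies in at least $\gamma n$ edges inside $F\cup\{v\}$ that pairwise meet only in $v$.
\item It contains at least $\gamma n$ disjoint edges of each type.
\end{itemize}
Put $\mathbf b=(b_c)=\lfloor\beta n\rfloor\sum_{\mathbf s}\ii(\mathbf s)$ and $h_c=|F_c|-b_c$. Then $h_c\le|F_c|\le2h_c$.

For each class $c$, take the graph of Lemma \ref{template} with $h=h_c$. Identify $F_c$ with a subset of $N_2$ and delete the rest of $N_2$. Identify $N_1$ with $2h_c$ new vertices of class $c$. For each $x\in N_0$, obtain a set $U_x$ by deleting a vertex of class $c$ from a new edge. For each edge $xv$ of the graph, take a new set $A(U_x\cup\{v\})$ from Corollary \ref{virtual}. Here ``new'' means disjoint from $F$ and from all previous choices. This is possible because only $O(pn)$ vertices are used in total.

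Let $A_c$ be the union of $N_1$, the sets $U_x$ and the sets $A(U_x\cup\{v\})$. Then
\begin{equation}\label{select}
A_c\cup F'\text{ is matchable for every $h_c$-subset $F'$ of $F_c$.}
\end{equation}
Indeed, take a perfect matching between $N_0$ and $N_1\cup F'$. Match $A(U_x\cup\{v\})$ together with $U_x\cup\{v\}$ if $xv$ belongs to it, and on its own otherwise.

Put $A=F\cup\bigcup_cA_c$, and let $Y$ be as in the statement. Greedily cover $Y$ by disjoint edges, each having one vertex in $Y$ and the rest in $F$. The set $F^*\subseteq F$ so used satisfies $|F^*|\le\kappa\eta n$ and $\ii(F^*)\in\mathcal L$. Expanding in a fixed basis of $\mathcal L$, we can write $\ii(F^*)=\sum_{\mathbf s}m_{\mathbf s}\ii(\mathbf s)$ with integers $m_{\mathbf s}=O(\eta n)$.

For each type $\mathbf s$, greedily take $\lfloor\beta n\rfloor-m_{\mathbf s}\ge0$ further disjoint edges of that type in the unused part of $F$. The used part of $F$ now has index vector $\mathbf b$. Exactly $h_c$ vertices of each $F_c$ remain, and (\ref{select}) finishes the matching.
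\end{IEEEproof}

\subsection{An almost perfect matching}

\begin{lemma}[Frankl-R\"odl, Pippenger \cite{FR,PS}]\label{nibble}
Fix $\kappa$ and let $d\to\infty$. If every vertex of a $\kappa$-uniform hypergraph lies in $(1+o(1))d$ edges and every pair of vertices lies in $o(d)$ edges, then some matching covers all but an $o(1)$ fraction of the vertices.
\end{lemma}

Typicality controls degrees only up to a factor $1+O(\epsilon)$, whereas the absorbing set accepts only $\eta n$ vertices. We therefore reweight the edges first. Such a step is known as regularity boosting \cite{GKLO}.

\begin{lemma}\label{almost}
If $\ii(V)\in\mathcal L$, then some matching covers all but $o(n)$ vertices, where $\epsilon$ is fixed and $n\to\infty$.
\end{lemma}
\begin{IEEEproof}
Fix $\mathbf a=(a_1,\dots,a_k)\in\mathbf I_M^k$. Choose uniformly an ordered block whose $i$th point is in layer $a_i$, and list its points and differences in a fixed order as $v_1,\dots,v_\kappa$. Let $U_i$ be the part containing $v_i$, equipped with the uniform probability measure. Let $f_i$ and $f_{ij}$, $i\ne j$, be the densities of $v_i$ on $U_i$ and of $(v_i,v_j)$ on $U_i\times U_j$. We claim that
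\begin{equation}\label{mix}
f_i=1+O(\epsilon),\qquad f_{ij}=O(1),\qquad
\bigl|\Ex\,\phi(v_i)\psi(v_j)-\bar\phi\bar\psi\bigr|=O(\sqrt\epsilon)\|\phi\|_\infty\|\psi\|_\infty
\end{equation}
for all real functions $\phi$ on $U_i$ and $\psi$ on $U_j$, where a bar denotes the mean.

By Lemma \ref{greedy}, all but an $O(\epsilon)$ fraction of the tuples in $\prod_iP_{a_i}$ are blocks, even when the value of one $v_i$ is prescribed. So (T2) gives the first estimate. Prescribing $v_i$ and $v_j$ leaves $O(n^{k-2})$ tuples, which gives the second.

For the third, take $|\phi|,|\psi|\le1$, and let $v_j$ be a difference if either of $v_i,v_j$ is. By the first estimate we may assume that $\bar\psi=0$. At a cost of $O(\epsilon)$, we may average over all of $\prod_iP_{a_i}$, regarding a function of a difference as a function on $\Z_n$ supported on the relevant $D_{ab}$. If $v_i$ and $v_j$ involve disjoint coordinates, the average factorizes and is $O(\epsilon)$. If they are differences with a common coordinate, then by (T1) and (T2) all but $O(\epsilon n^2)$ pairs of values in $\Z_n^2$ arise from $(\lambda^{-3}+O(\epsilon))n$ triples. The average is again $O(\epsilon)$. Finally, let $v_i$ be one end of the difference $v_j$, whose other end lies in layer $b$. By the Cauchy-Schwarz inequality, the square of the average is at most a constant times
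\[
n^{-3}\sum_{t\in\Z_n}\Bigl(\sum_d\psi(d)1_{P_b}(t+d)\Bigr)^2
=n^{-3}\sum_{d,d'}\psi(d)\psi(d')\,|P_b\cap(P_b+d-d')|=O(\epsilon),
\]
by (T1), (T2) and $\sum_d\psi(d)=0$. This proves (\ref{mix}).

Next we make the marginals exactly uniform. Consider the space of tuples $\xi=(\xi_1,\dots,\xi_\kappa)$, where $\xi_i$ is a function of mean zero on $U_i$, with norms $\|\xi\|_r=\max_i\|\xi_i\|_{L^r(U_i)}$. Multiply the probability of each ordered block by
\begin{equation}\label{factor}
1+\sum_j\bigl(\xi_j(v_j)-\Ex\,\xi_j(v_j)\bigr).
\end{equation}
The total mass stays $1$, and $f_i$ becomes $f_i+\xi_i+(\Gamma\xi)_i$, where
\[
(\Gamma\xi)_i(u)=(f_i(u)-1)\xi_i(u)-f_i(u)\sum_j\Ex\,\xi_j(v_j)
+\sum_{j\ne i}\frac1{|U_j|}\sum_{u'\in U_j}f_{ij}(u,u')\xi_j(u').
\]
As the mass is preserved, $\Gamma$ maps our space to itself. The first two terms are $O(\epsilon)\|\xi\|_\infty$. Applying (\ref{mix}) to the last term, with $\phi$ a sign function for the $L^1$ bound, we obtain
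\[
\|\Gamma\xi\|_\infty=O(\epsilon)\|\xi\|_\infty+O(\|\xi\|_1),\qquad
\|\Gamma\xi\|_1=O(\sqrt\epsilon)\|\xi\|_\infty .
\]
With respect to the supremum norm, $\Gamma$ thus has norm $O(1)$ and $\Gamma^2$ has norm $O(\sqrt\epsilon)$. So $(1+\Gamma)^{-1}=(1-\Gamma)(1-\Gamma^2)^{-1}$ exists and has norm $O(1)$. Take $\xi=(1+\Gamma)^{-1}(1-f_1,\dots,1-f_\kappa)$. Then (\ref{factor}) is $1+O(\epsilon)$. We obtain a probability distribution $\mu_{\mathbf a}$ on edges under which each $v_i$ is exactly uniform on $U_i$.

Let $\mathbf j(\mathbf a)$ count the $v_i$ in each part, and let $\mathbf j(V)$ list the sizes of the parts. Put $m_0=n/(\lambda kM^{k-1})$. Since $k-1=\lambda M$, the vector $m_0\sum_{\mathbf a}\mathbf j(\mathbf a)$ has entry $n/\lambda$ on point parts, $n/2$ on differences within a layer, and $n$ on differences between two layers. It therefore differs from $\mathbf j(V)$ by $O(\epsilon n)$. As $\ii(V)\in\mathcal L$, the vector $\mathbf j(V)$ lies in the span of the $\mathbf j(\mathbf a)$. Hence $\mathbf j(V)=\sum_{\mathbf a}m_{\mathbf a}\mathbf j(\mathbf a)$ with real numbers $m_{\mathbf a}=m_0+O(\epsilon n)>0$.

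Give the edges the weights $\mu=\sum_{\mathbf a}m_{\mathbf a}\mu_{\mathbf a}$. The edges at any vertex have total weight exactly $1$. By (\ref{mix}), those containing any two given vertices have total weight $O(1/n)$. Keep each edge $e$ independently with probability $\sqrt n\,\mu(e)\le1$. By the Chernoff bound, with high probability all degrees are $(1+o(1))\sqrt n$ and no pair lies in more than $n^{1/4}$ edges. Lemma \ref{nibble} now applies.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{partition}]
Take $A$ from Lemma \ref{absorb} with $\epsilon=\epsilon_0$. The case $Y=\emptyset$ shows that $A$ is matchable, so $\ii(V\setminus A)\in\mathcal L$ by Lemma \ref{lattice}. The pair $(P\setminus A,D\setminus A)$ is $4\epsilon_0$-typical. By Lemma \ref{almost}, it has a matching that leaves a set $Y$ of $o(n)$ vertices uncovered. Then $\ii(Y)\in\mathcal L$, so $A\cup Y$ is matchable.
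\end{IEEEproof}

We also need a version without divisibility.

\begin{corollary}\label{packing}
Let $(P,D)$ be $(\epsilon_0/2)$-typical, with $-\lambda\le\sigma_a\le C_1$ for all $a$. If $n$ is large in terms of $\lambda$, $M$ and $C_1$, then $P$ has a partition into $\lfloor|P|/k\rfloor+1$ sets whose differences are distinct members of $D$.
\end{corollary}
\begin{IEEEproof}
Write $|P|=qk+r$ with $0\le r<k$. By Lemma \ref{greedy}, choose disjoint sets $B_1,B_2\subseteq P$ whose differences are distinct members of $D$, where $|B_1|=r+1$ and $B_2$ has $\lambda$ points in each layer. Thus $|B_2|=k-1$. Remove these points and differences, leaving $(q-1)k$ points.

Removing a $j$-set with $j_a$ points in layer $a$, together with its differences, increases $\sigma_a$ by $j_a(k-j)$. So now all $\sigma_a\ge0$. If $B_2$ has $o$ odd points, its removal changes $\odd(D)-(k-1)\odd(P)$ by $(k-1)o-o(k-1-o)=o^2$. For even $n$ we are free to prescribe $o$, and we do so to make this quantity even.

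The sum $\sum_a\sigma_a=2|D|-(k-1)|P|$ is now even. Take $\sigma_a$ copies of each index $a$ and pair up all the copies. For each pair $\{a,b\}$, possibly with $a=b$, discard one even difference $\langle a,b,d\rangle$. The resulting pair $(P,D)$ is divisible and $\epsilon_0$-typical, so Theorem \ref{partition} supplies the other $q-1$ sets.
\end{IEEEproof}

\section{Strictly optimal FHS sets of length divisible by $\lambda$}

Our typical pairs come from random systems of coset representatives.

\begin{lemma}\label{random}
For every large $t$, there is a system $R$ of representatives for the cosets of $t\Z_{\lambda t}$ in $\Z_{\lambda t}$ with the following property. If $Q\subseteq\Z_{\lambda t}$ has at most three elements, pairwise incongruent modulo $t$, then the proportion of $z\in\Z_{\lambda t}$ with $Q+z\subseteq R$ is $\lambda^{-|Q|}+o(1)$, uniformly in $Q$.
\end{lemma}
\begin{IEEEproof}
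Choose the $t$ representatives uniformly and independently. The number of such $z$ has mean $\lambda^{-|Q|}\lambda t$, and changing one representative changes it by at most $3$. By the bounded differences inequality, a deviation of $t^{2/3}$ has probability $\exp(-\Theta(t^{1/3}))$ or less. There are only $O(t^3)$ sets $Q$.
\end{IEEEproof}

{\bf Construction B}: Let $n=\lambda m$ be large, and take $R$ from Lemma \ref{random} with $t=m$. Let $P=(R\setminus E)\times\mathbf I_M$, and let $D$ consist of all full differences $\langle a,b,d\rangle$ with $d\notin E$.

\smallskip
This pair is $(\epsilon_0/2)$-typical, and the sets $P+e$, $e\in E$, partition $\Omega\setminus(E\times\mathbf I_M)$. We have $|P|=M(m-1)$ and $l^*=1+\lambda|P|/k$. If $n$ is even and $\lambda$ is odd, then $n/2\notin E$ and all $\sigma_a=-1$. Otherwise all $\sigma_a=0$.

\begin{theorem}\label{extremal}
Let $n\ge n_0(\lambda,M)$, and suppose that $l^*=(nM+1)/(\lambda M+1)$ is an integer. A strictly optimal $(n,M,\lambda;l^*)$-FHS set exists if and only if $n=\lambda m$ for an integer $m$ and (\ref{parity}) holds.
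\end{theorem}
\begin{IEEEproof}
Necessity is Lemma \ref{necessary}. For sufficiency, use Construction B. Since $l^*$ is an integer and $\gcd(k,\lambda)=1$, we have $k\mid|P|$. By (\ref{parity}), all $\sigma_a$ vanish. If $n$ is even, then $k-1$ is even, and so is $\odd(D)=M^2\lambda\lfloor m/2\rfloor/2$. Thus $(P,D)$ is divisible. Theorem \ref{partition} and Lemma \ref{constr} give a good set with $1+\lambda|P|/k=l^*$ frequencies.
\end{IEEEproof}

Remark: For $M=1$, the partition just obtained is a resolvable $(\lambda m,\lambda,\lambda+1,1)$ cyclic relative difference family. Bao and Ji \cite{BJ} proved that such a family is equivalent to a strictly optimal $(\lambda m,\lambda;l^*)$-FHS. So for large $m\equiv1\pmod{\lambda+1}$, these families exist exactly when (\ref{parity}) holds.

\begin{theorem}\label{divisible}
Let $n\ge n_0(\lambda,M)$ be divisible by $\lambda$. A strictly optimal $(n,M,\lambda;l)$-FHS set exists for every admissible $l\ge\lfloor l^*\rfloor+\lambda$.
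\end{theorem}
\begin{IEEEproof}
Apply Corollary \ref{packing} to Construction B. Lemma \ref{constr} gives a good set with
\begin{equation}\label{count}
1+\lambda\left(\left\lfloor\frac{M(m-1)}k\right\rfloor+1\right)\le\lfloor l^*\rfloor+\lambda
\end{equation}
frequencies. Now use Lemma \ref{mono}.
\end{IEEEproof}

\begin{corollary}
(1) For $n\ge n_0(1,M)$, a strictly optimal $(n,M,1;l)$-FHS set exists for an admissible $l$ if and only if $n$ is odd or $l\ne(nM+1)/(M+1)$.

(2) Let $n$ be even and sufficiently large, and let $(n+1)/3\le l\le n/2$. A strictly optimal $(n,2;l)$-FHS exists if and only if $l\ne(n+1)/3$ or $n\not\equiv14,20\pmod{24}$.
\end{corollary}
\begin{IEEEproof}
Theorems \ref{extremal} and \ref{divisible} give everything except the value $l=\lfloor l^*\rfloor+1$ in (2). Let $n=2m$. If $3\mid m$, this value is the left side of (\ref{count}). Otherwise take $P=R\times\{0\}$ in Construction B, so that $\sigma_0=-2$. Corollary \ref{packing} and Construction A give a good sequence with $2(\lfloor m/3\rfloor+1)=\lfloor l^*\rfloor+1$ frequencies.
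\end{IEEEproof}

The partition theorem also applies to cyclic Steiner systems $S(2,k,n)$, that is, translation-invariant families of $k$-subsets of $\Z_n$ covering every pair exactly once.

\begin{corollary}
For each $k\ge3$, a cyclic $S(2,k,n)$ exists for all sufficiently large $n\equiv1,k\pmod{k(k-1)}$.
\end{corollary}
\begin{IEEEproof}
Take $M=1$ and $\lambda=k-1$. Let $G$ be the subgroup of $\Z_n$ of order $1$ or $k$, according to the residue of $n$, and let $D$ consist of the differences outside $G$. If $n$ is even, then $|G|=k$ is even, so these differences are always full.

Select each point independently with probability $1/\lambda$. As in Lemma \ref{random}, the resulting pair $(P,D)$ is $o(1)$-typical with high probability. Change $o(n)$ points so that $|P|=(n-|G|)/(k-1)$, which is a multiple of $k$. If $n$ is even, then $k-1$ is odd, and exchanging at most one point secures the parity condition. Apply Theorem \ref{partition}, and take all translates of the resulting sets, together with the cosets of $G$ if $|G|=k$.
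\end{IEEEproof}

\section{Strictly optimal FHS sets of arbitrary length}

If $\lambda\nmid n$, then $E$ is not a subgroup. We build $P$ from boundedly many long intervals, so that its translates by $E$ miss boundedly many points. Differences close to a multiple of $n/\lambda$ may then have few representations in $P$, and we cover them first.

\begin{theorem}\label{general}
For all positive integers $\lambda$ and $M$, there is a constant $C=C(\lambda,M)$ such that, for every $n$, a strictly optimal $(n,M,\lambda;l)$-FHS set exists for every admissible $l\ge l^*+C$.
\end{theorem}
\begin{IEEEproof}
Enlarging $C$ makes the statement empty for any bounded range of $n$. Fix a large $t=t(\lambda,M)$, take $R\subseteq\{0,\dots,\lambda t-1\}$ from Lemma \ref{random}, and let $n$ be large in terms of $t$. Implied constants below do not depend on $t$. Put
\[
\omega=\frac n{\lambda t},\qquad J_i=\Z\cap[\,i\omega+1,(i+1)\omega),\qquad
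P^0=\Bigl(\bigcup_{i\in R}J_i\Bigr)\times\mathbf I_M .
\]
The set $J_i+\lfloor jn/\lambda\rfloor$ lies in the open interval from $(i+jt)\omega$ to $(i+jt+1)\omega$. For $i\in R$ and $0\le j<\lambda$, the numbers $i+jt$ are distinct modulo $\lambda t$. Hence the sets $P^0+e$, $e\in E$, are disjoint. Also $n/\lambda-2t\le|P^0_a|\le n/\lambda$.

Define the \emph{offset} of $\langle a,b,d\rangle$ as the distance from $d$ to the nearest multiple of $n/\lambda=t\omega$. Let $D^0$ consist of the full differences of offset at least $4$. Call a member of $D^0$ \emph{critical} if its offset is at most $\omega$. For $\delta\ge1$, there are $O(\delta)$ differences of offset at most $\delta$. Since $M(n-8\lambda)-1\le\sum_b|D^0_{ab}|\le Mn$, the pair $(P^0,D^0)$ satisfies
\begin{equation}\label{surplus}
-8\lambda M-1\le\sigma_a\le2\lambda Mt .
\end{equation}

First we cover the critical differences, in order of increasing offset, by disjoint edges that contain one critical difference each. Suppose that the next one is $\langle a,b,d\rangle$ with $d=jt\omega\pm\delta$ and $4\le\delta\le\omega$. By Lemma \ref{random}, at least $t/(2\lambda)$ indices $i\in R$ have $i'=i+jt\pm1\in R$ modulo $\lambda t$, with the same choice of sign. For each of them, $J_i+d$ and $J_{i'}$ share at least $\delta-2\ge\delta/2$ residues. So at least $t\delta/(4\lambda)$ pairs in $P^0$ have the required difference.

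The earlier edges use $O(\delta)$ points, and each point lies in at most two of these pairs. As $t$ is large, an unused pair remains. The used vertices and the critical differences number $O(n/t)$ in all. By Lemma \ref{greedy}, part 1), the pair therefore extends to a $k$-set of unused points of $P^0$ whose other differences are distinct, unused and noncritical members of $D^0$.

Remove all these edges, which does not change the $\sigma_a$, and discard $8$ more points from each layer. Call the remaining pair $(P,D)$. By (\ref{surplus}), it satisfies $-1\le\sigma_a\le\lambda M(2t+8)$.

Next we check that $(P,D)$ is $(\epsilon_0/2)$-typical. Condition (T1) holds because only $O(n/t)$ differences are missing. Let $Q$ be as in (T2), with first coordinates $q_1,\dots,q_r$. Its differences have offset greater than $\omega$. So for every real $\zeta\in[0,\omega)$, the integers $\lfloor(q_j+\zeta)/\omega\rfloor$ are pairwise incongruent modulo $t$. Write a real $z\in[0,n)$ as $i\omega+\zeta$, apply Lemma \ref{random} for each $\zeta$, and integrate. It follows that
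\[
\bigl\{z\in[0,n):\lfloor(q_j+z)/\omega\rfloor\bmod\lambda t\in R\ \text{ for all }j\bigr\}
\]
has measure within $\epsilon_0n/4$ of $\lambda^{-r}n$. This set is a union of $O(t)$ intervals, and each $J_i$ omits just one integer of $[i\omega,(i+1)\omega)$. Hence the number of $z\in\Z_n$ with $Q+z\subseteq P^0$ differs from that measure by $O(t)$. Passing from $P^0$ to $P$ changes the number by $O(n/t)$. This proves (T2).

Finally, apply Corollary \ref{packing} to $(P,D)$ and add the $k$-sets chosen for the critical differences. We obtain a partition of all but $8M$ points of $P^0$ into at most $nM/(\lambda k)+1$ sets with distinct full differences. Construction A gives a good set with at most
\[
\frac{nM}k+\lambda+\lambda M(2t+8)
\]
frequencies. The theorem follows from Lemma \ref{mono}.
\end{IEEEproof}

\section{Concluding Remarks}

For fixed $\lambda$ and $M$, the least number of frequencies with which $M$ sequences of length $n$ can satisfy $H(S;L)\le\lceil L\lambda/n\rceil$ for all $L$ is $nM/(\lambda M+1)+O(1)$. For large $n$, Theorem \ref{extremal} decides when it equals $l^*$.

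Three questions remain. The first is to decide the boundedly many alphabet sizes just above $l^*$, of which at most $\lambda-1$ are open when $n$ is a large multiple of $\lambda$. The second is to find explicit constructions, or practical values of $C$ and $n_0$. The third is to determine how fast $\lambda$ and $M$ may grow with $n$ before such general existence fails.

\end{document}
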